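\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathbb M}
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sExt}{\mathcal Ext}

\begin{document}

\title{Universality for Hilbert functions of $k[[x,y,z]]/(f,g)$}
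\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hilbert functions of the complete intersections $k[[x,y]]/(f,g)$ are described by a simple numerical rule. We prove that in three variables the corresponding set depends on the field, and that membership in it encodes any system of polynomial equations. This answers in the negative the problem, studied by Elias, Rossi and Valla, of finding a numerical characterization for one-dimensional complete intersections of codimension two.
\end{abstract}

\maketitle

\section{Introduction}

Fix an infinite field $k$ and let $R=k[[x,y,z]]$, with maximal ideal $\mm$. A regular sequence $f,g\in\mm$ defines a one-dimensional local ring $A=R/(f,g)$. Its Hilbert function $H_A(n)=\dim_k\mm^nA/\mm^{n+1}A$ is eventually constant, so it is recorded by the polynomial
$$h_A(T)=(1-T)\sum_{n\geq0}H_A(n)T^n.$$
We write $\HH(k)\subset\ZZ[T]$ for the set of the polynomials obtained in this way. By a theorem of Serre, the rings $A$ are exactly the one-dimensional Gorenstein quotients of $R$.

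The analogous set for $k[[x,y]]$ is known. It consists of the Artinian Hilbert functions whose consecutive values differ by at most $1$, see \cite{Ma,Be}. In three variables, $H_A$ is non-decreasing by results of Elias \cite{El} and Puthenpurakal \cite{Pu}, and Goto, Heinzer and Kim \cite{GHK} studied the rings with Cohen-Macaulay tangent cone. The problem of describing $\HH(k)$ was taken up by Elias, Rossi and Valla \cite{ERV}, whose paper is the closest to the present one. Over an algebraically closed field of characteristic $0$, they solved it when the initial forms of $f$ and $g$ are independent quadrics, and they found restrictions when only $f$ has order $2$. The different problem of Artinian complete intersections of codimension three is discussed in \cite{JMR}.

All the conditions just mentioned are inequalities among integers, in which the field plays no role. We show that $\HH(k)$ has no description of this kind. To every simple matroid $\MM$ of rank $3$ we attach an explicit polynomial $h_\MM$, independent of $k$, which belongs to $\HH(k)$ if and only if $\MM$ is representable over $k$, see Theorem \ref{main}. In particular, for every prime number there is a function that is the Hilbert function of some $R/(f,g)$ in that characteristic and in no other. The orders of $f$ and $g$ in our examples are large. We make no claim about a fixed small order, or about rings that are not Gorenstein.

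The proof takes place on the blow-up of $\mm$. In Section \ref{split} we express $h_A$ through the curve that the strict transforms of $f$ and $g$ have in common over the origin. In Section \ref{lines} we choose the numbers so that this curve is forced to be supported on an arrangement of lines, and so that the singular points of a surface containing it force the prescribed concurrences. In Section \ref{field} we deduce that recognizing the elements of $\HH(k)$ is equivalent to deciding whether polynomial equations with integer coefficients are solvable in $k$.

The use of plane configurations to encode equations goes back to von Staudt, Mn\"ev and Sturmfels. Transporting it to other classification problems is by now a familiar strategy, see \cite{La,Va}. Our references are \cite{Ha} for cohomology and duality and \cite{Ox} for matroids.

\section{$h_A$ as a splitting type}\label{split}

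Let $X$ be the blow-up of $\Spec R$ at $\mm$, let $E=\PP^2_k$ be the exceptional divisor, and set $\OO_X(1)=\OO_X(-E)$. We denote by $t\in H^0(\OO_X(-1))$ the equation of $E$. With the convention $\mm^n=R$ for $n\leq0$, one has
\begin{equation}\label{coh}
H^0(\OO_X(n))=\mm^n\quad\mbox{and}\quad H^1(\OO_X(n))=0\quad\mbox{for all }n\in\ZZ.
\end{equation}
A form of degree $n$ is regarded as a section of $\OO_X(n)$. A series $f=f_a+f_{a+1}+\cdots$ of order $a$ gives a section $f'$ of $\OO_X(a)$, and $f'\equiv f_a+tf_{a+1}$ modulo $t^2$. We write $n_+=\max(n,0)$.

A coherent sheaf $\GG$ on $X$ will be called \emph{vertical} if all its associated points are generic points of curves in $E$. A \emph{vertical curve} is a closed subscheme $D\subset X$, possibly empty, such that $\OO_D$ is vertical. It is a projective Cohen-Macaulay curve over $k$. It also sits in the blow-up of affine $3$-space, so its dualizing sheaf is $\omega_D=\sExt^2_X(\OO_D,\OO_X(-2))$.

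Two linear forms with no common zero on the support of a vertical sheaf $\GG$ define a finite map $\pi$ from its scheme-theoretic support to $\PP^1$, and $\pi_*\GG=\bigoplus_i\OO_{\PP^1}(w_i)$. The multiset of the $w_i$ does not depend on $\pi$, because $h^0(\GG(n))=\sum_i(w_i+n+1)_+$. As Schlesinger \cite{Sc} does in projective space, we call it the \emph{spectrum} of $\GG$, and we denote it by $\Sp\GG$. Its cardinality is the degree of $\GG$. For a plane curve $\Gamma\subset E$ of degree $N$ we have $\Sp\OO_\Gamma=\{0,-1,\dots,1-N\}$. The following facts are immediate on $\PP^1$.
\begin{itemize}
\item[(S1)] If $\min\Sp\GG>\max\Sp\GG'$, then every map $\GG\to\GG'$ is zero.
\item[(S2)] If $\GG\subset\GG'$, then $\max\Sp\GG\leq\max\Sp\GG'$. If moreover the degrees agree, then $\Sp\GG\leq\Sp\GG'$ term by term after sorting.
\item[(S3)] Let $0\to\GG'\to\GG\to\GG''\to0$ be an exact sequence of vertical sheaves. Then $\max\Sp\GG\leq\max(\Sp\GG'\cup\Sp\GG'')$. If the sections of all the twists of $\GG''$ lift, then $\Sp\GG=\Sp\GG'\cup\Sp\GG''$. This is the case when $\min\Sp\GG'\geq\max\Sp\GG''$.
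\end{itemize}

Let $f,g\in\mm$ be a regular sequence. The scheme $Y=V(f',g')$ does not contain $E$, so it is a local complete intersection of codimension $2$ in $X$. The union $D$ of its primary components supported in $E$ is a vertical curve, which we call the \emph{base curve} of $f,g$. The next formula comes from linkage, in the sense of Peskine and Szpiro \cite{PS}, between $D$ and the rest of $Y$.

\begin{lemma}\label{series}
Let $f,g$ have orders $a,b$ and base curve $D$, and let $A=R/(f,g)$. Then
$$h_A(T)=\frac{(1-T^a)(1-T^b)}{(1-T)^2}+\sum_{w\in\Sp\OO_D}T^{a+b-1+w}.$$
\end{lemma}

\begin{proof}
Set $I=(f,g)$ and $I_n=f\mm^{n-a}+g\mm^{n-b}$, and let $C$ be the union of the primary components of $Y$ that are not supported in $E$. Since $I$ is unmixed, $H^0(\II_C(n))=I\cap\mm^n$. The Koszul complex of $f',g'$ and \eqref{coh} give $H^0(\II_Y(n))=I_n$ and $H^1(\II_Y(n))\subset H^2(\OO_X(n-a-b))$. Furthermore
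$$\II_C/\II_Y=\sHom(\OO_D,\OO_Y)\cong\sExt^2_X(\OO_D,\OO_X(-a-b))=\omega_D(2-a-b).$$
This sheaf is killed by a power of $t$. On the other hand, $t$ acts injectively on $\bigoplus_nH^2(\OO_X(n))$, because $H^1(\OO_E(n))=0$ for all $n$. Hence the connecting maps $H^0((\II_C/\II_Y)(n))\to H^1(\II_Y(n))$ vanish, and Serre duality yields
$$\dim_k(I\cap\mm^n)/I_n=h^1(\OO_D(a+b-2-n))=\sum_{w\in\Sp\OO_D}(n+1-a-b-w)_+$$
for all $n\in\ZZ$. The Koszul relation also gives an exact sequence
$$0\to R/\mm^{n-a-b}\to R/\mm^{n-a}\oplus R/\mm^{n-b}\to I/I_n\to0.$$
Now substitute in
$$\dim_kA/\mm^nA=\dim_kR/\mm^n-\dim_kI/I_n+\dim_k(I\cap\mm^n)/I_n,$$
multiply by $(1-T)^2T^{n-1}$, and sum over $n$.
\end{proof}

We will compute spectra by viewing $D$ as a divisor on a surface. Let $g$ have order $b$, and let $\Sigma=V(g')$, a Gorenstein scheme of dimension $2$. Let $\Gamma=V(t,\gamma)$ be a plane curve of degree $N$ contained in $\Sigma$. We write
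$$g_b=\gamma\theta,\qquad g_{b+1}=\varphi,\qquad M=b+1-N.$$
Since $g'\equiv\gamma\theta+t\varphi$ modulo $t^2$, the conormal sheaf of $\Gamma$ in $\Sigma$ is the cokernel of
\begin{equation}\label{conormal}
(\theta,\varphi):\OO_\Gamma(-b)\to\OO_\Gamma(-N)\oplus\OO_\Gamma(1).
\end{equation}
We say that $(g,\Gamma)$ is a \emph{good pair} if $\Sigma$ is regular at the generic points of $\Gamma$ and $\theta,\varphi$ have no common zero on $\Gamma$. In that case $\Gamma$ is a Cartier divisor on $\Sigma$ with conormal sheaf $\OO_\Gamma(M)$.

Assume that $(g,\Gamma)$ is a good pair. By a \emph{divisor} we mean an integral combination $\Delta=\sum\nu_\Lambda\Lambda$ of the irreducible components $\Lambda$ of $\Gamma$. Its degree is $\sum\nu_\Lambda\deg\Lambda$. Let $\II(\Delta)$ be the sheaf of the rational functions on $\Sigma$ that have order at least $\nu_\Lambda$ along each $\Lambda$ and are regular at the other points of codimension $1$. Effective divisors are the same as vertical curves in $\Sigma$ supported on $\Gamma$, and for them $\II(\Delta)$ is the ideal sheaf. Moreover $\II(\Delta+\Gamma)=\II(\Delta)\otimes\II(\Gamma)$. It follows that every $\II(\Delta)$ is maximal Cohen-Macaulay, with dual $\II(-\Delta)$. Note that $\Sigma$ is not required to be normal.

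If a component $L$ of $\Gamma$ is a line, then $\II(\Delta)/\II(\Delta+L)$ is torsion-free of rank $1$ on $L$. We define the integer $d_L(\Delta)$ by
$$\II(\Delta)/\II(\Delta+L)\cong\OO_L(d_L(\Delta)).$$
Thus $d_L(\Delta+\Gamma)=d_L(\Delta)+M$. Finally, for an effective divisor $D$ and $r\geq0$ we set
$$D_r=\min(D,r\Gamma),\quad\Gamma_r=D_{r+1}-D_r,\quad\Delta_r=r\Gamma-D_r,\quad\NN_r=\II(D_r)/\II(D_{r+1}),$$
the minimum being taken coefficient by coefficient. Since $0\leq\Gamma_r\leq\Gamma$, each $\Gamma_r$ is a plane curve.

\begin{lemma}\label{embed}
There is an embedding $\NN_r\subset\OO_{\Gamma_r}(rM+\deg\Delta_r)$ which is an isomorphism at the generic points of $\Gamma_r$.
\end{lemma}

\begin{proof}
Let $\psi$ be the product of the irreducible forms defining the components of $\Delta_r$, each raised to its coefficient in $\Delta_r$. Multiplication by $\psi$ maps $\II(D_r)$ into $\II(r\Gamma)\otimes\OO_X(\deg\Delta_r)$. The divisors $\Gamma_r$ and $\Delta_r$ have no common component, so this map is an isomorphism at the generic points of $\Gamma_r$. Hence its composition with the restriction to $\Gamma_r$ has kernel $\II(D_{r+1})$.
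\end{proof}

\begin{example}
Let $f=x^2$ and $g=xy+z^3$. With $\Gamma=V(t,x)$ we have a good pair, $M=2$ and $D=2\Gamma$. So $\OO_D$ is an extension of $\OO_\Gamma$ by $\OO_\Gamma(2)$, and its spectrum is $\{0,2\}$. We get $h_A=(1+T)^2+T^3+T^5$, that is, $H_A=(1,3,4,5,5,6,6,\dots)$.
\end{example}

\begin{example}
Let $f=x^4$ and $g=x^2y+z^4$. With $\Gamma=V(t,x^2)$ we have again $M=2$ and $D=2\Gamma$. Now the spectrum is $\{-1,0,1,2\}$, and $H_A=(1,3,6,9,11,13,14,15,16,16,\dots)$. This agrees with the computation in \cite[Section 2]{ERV}.
\end{example}

\section{Complete intersections and line arrangements}\label{lines}

This section is devoted to Theorem \ref{main}. We first record its simplest consequence.

\begin{corollary}\label{char}
For every prime power $\ell$ there is a polynomial $h\in\ZZ[T]$ such that, for every infinite field $k$, one has $h\in\HH(k)$ if and only if $k$ contains a field with $\ell$ elements.
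\end{corollary}

Let $\MM$ be a simple matroid of rank $3$ with $s$ elements. It is representable over $k$ if and only if its elements can be made to label distinct lines of $\PP^2_k$ in such a way that three lines are concurrent exactly when their labels lie in a flat of rank $2$.

Let $q$ be the number of flats of rank $1$ or $2$ and set $N=q+s$. We name the elements of $\MM$ by the integers $q+1,\dots,N$. The flats of rank $1$ are $F_p=\{q+p\}$ for $p=1,\dots,s$, and those of rank $2$ are $F_{s+1},\dots,F_q$. For $p=1,\dots,q$ we set
$$B_p=\{p\}\cup F_p,\qquad m_p=\#B_p.$$
Two distinct indices in $\{1,\dots,N\}$ lie together in at most one $B_p$. We also need the integers $Q=12N^3$, $G=20N^2Q$, $r_0=(s+1)G$,
$$n_i=\left\{\begin{array}{ll}iG&\mbox{ if }1\leq i\leq s,\\ r_0+2(i-s)Q&\mbox{ if }s<i\leq N,\end{array}\right.$$
and
$$K=n_N,\qquad M=2NK,\qquad a=n_1+\dots+n_N,\qquad b=M+N-1.$$
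Observe that $N<a<b$ and $N(K-r_0)\leq G/10$.

\begin{definition}\label{defi}
For $r\geq0$ let $J(r)=\{i:n_i>r\}$. We write $j\prec i$ if $j$ comes before $i$ in the list $q+1,\dots,N,1,\dots,q$. For $i\in J(r)$ set $J_i(r)=\{j\in J(r):j\prec i\}$ and
\begin{align*}
c(r)&=rM+\sum_{j=1}^N(r-n_j)_+,\\
\delta_i(r)&=\sum_{p\,:\,i\in B_p}\Bigg\lceil\frac{\sum_{j\in B_p}(r-n_j)_+-\#(B_p\cap J_i(r))}{m_p}\Bigg\rceil,\\
w_i(r)&=c(r)-\#J_i(r)-\delta_i(r).
\end{align*}
Let $W(r)$ be the multiset of the $w_i(r)$ with $i\in J(r)$. The polynomial attached to $\MM$ is
$$h_\MM(T)=\frac{(1-T^a)(1-T^b)}{(1-T)^2}+\sum_{r=0}^{K-1}\ \sum_{w\in W(r)}T^{a+b-1+w}.$$
\end{definition}

\begin{theorem}\label{main}
Let $k$ be an infinite field and $\MM$ a simple matroid of rank $3$. Then $h_\MM\in\HH(k)$ if and only if $\MM$ is representable over $k$.
\end{theorem}

The projective plane over the field with $\ell$ elements is representable precisely over the extensions of that field. So Corollary \ref{char} is a special case of \ref{main}.

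\begin{example}
For the Fano plane we have $s=7$, $q=14$ and $N=21$, and $h_\MM$ occurs only in characteristic $2$. The base curve will be $\sum n_iL_i$ for $21$ lines $L_i$. The lines $L_{15},\dots,L_{21}$ represent the matroid. Each of $L_8,\dots,L_{14}$ passes through one of their triple points and serves to detect it. The lines $L_1,\dots,L_7$ serve to move the entries $w_{15}(r),\dots,w_{21}(r)$ far apart, so that these can be told from one another in the unordered list $W(r)$.
\end{example}

We divide the proof of \ref{main} into three steps.
\begin{itemize}
\item[(Step 1)] If $\MM$ is representable over $k$, then $h_\MM\in\HH(k)$.
\item[(Step 2)] If $h_A=h_\MM$, then $A=R/(f,g)$ with $f,g$ of orders $a,b$ and with the following properties. There are distinct lines $L_1,\dots,L_N$ such that $g$ and $\Gamma=\sum L_i$ form a good pair, the base curve is $D=\sum n_iL_i$, and $\Sp\NN_r=W(r)$ for all $r$.
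\item[(Step 3)] In the situation of Step 2, the lines $L_{q+1},\dots,L_N$ represent $\MM$.
\end{itemize}

We first collect some properties of the numbers in \ref{defi}. For $i\neq j$ put $\varepsilon^0_{ij}=1/m_p$ if $i,j\in B_p$, and $\varepsilon^0_{ij}=0$ if there is no such $p$. Put
$$\rho^0_i(r)=\sum_{j\neq i}\varepsilon^0_{ij}(r-n_j)_+.$$

\begin{lemma}\label{numbers}
Let $0\leq r<K$.
\begin{itemize}
\item[(1)] The entries of $W(r)$ lie between $rM-N$ and $rM+NK$. For $r=0,1$ one has $W(r)=\{rM,rM-1,\dots,rM-N+1\}$.
\item[(2)] $|\delta_i(r)-\rho_i^0(r)|\leq N$ for every $i\in J(r)$.
\item[(3)] In the order $\prec$, the positive $\delta_i(r)$ come before those equal to $0$, and each positive one exceeds the next positive one by at least $N$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\#(B_p\cap J_i(r))<m_p$ whenever $i\in B_p$. So the term of $\delta_i(r)$ indexed by $p$ lies between $0$ and $\sum_{j\in B_p}(r-n_j)_+$, and it differs by less than $1$ from this sum divided by $m_p$. This proves (2), and it gives $0\leq\delta_i(r)\leq\sum_j(r-n_j)_+\leq NK$, which implies (1).

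If $i\in J(r)$ and $i\leq q$, then $i$ lies only in $B_i$, and $B_i\subset J(r)$. Hence $\delta_i(r)=0$. If $i=q+p$, the term indexed by $p$ is $\lceil(r-pG)_+/2\rceil$. The other terms involve only indices $j>s$. They vanish for $r\leq r_0$, and their sum is always at most $N(K-r_0)\leq G/10$. Assertion (3) follows.
\end{proof}

\begin{proof}[Proof of Step 1]
Let $L_{q+1},\dots,L_N\subset E$ represent $\MM$. For $p>s$ let $P_p$ be the common point of the lines indexed by $F_p$. For $p\leq s$ let $P_p$ be a $k$-point of $L_{q+p}$ lying on none of the other lines. For each $p\leq q$ choose a line $L_p$ through $P_p$ that misses the other $q-1$ points. The lines $L_1,\dots,L_N$ are distinct, and $P_p\in L_i$ if and only if $i\in B_p$. Let $l_i$ be an equation of $L_i$, and set $\gamma=\prod l_i$ and $\Gamma=V(t,\gamma)$.

Choose a form $\varphi$ of degree $b+1$ such that the curve $\varphi=0$ passes through each $P_p$, is smooth there and tangent to none of the lines, and misses the other singular points of $\Gamma$. This is possible since $b+1\geq3\binom N2$. Every line contains some $P_p$, so $\varphi$ has finitely many zeros on $\Gamma$. Choose a form $\theta$ of degree $b-N$ vanishing at none of them, and set
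\begin{equation}\label{model}
f=l_1^{n_1}\cdots l_N^{n_N},\qquad g=\gamma\theta+\varphi.
\end{equation}
These are coprime, of orders $a$ and $b$, and $g'=\gamma\theta+t\varphi$. At the generic point of $L_i$ the form $\varphi$ is a unit, so $\Sigma$ is regular there with uniformizer $l_i$. Hence $(g,\Gamma)$ is a good pair and the base curve is $D=\sum n_iL_i$.

Let $\Delta=\sum\nu_jL_j$ be a divisor with $\nu_i=0$. We claim that
\begin{equation}\label{degree}
d_{L_i}(\Delta)=-\deg\Delta+\sum_{p\,:\,i\in B_p}\Bigg\lfloor\frac{\sum_{j\in B_p}\nu_j}{m_p}\Bigg\rfloor.
\end{equation}
The sheaf $\II(\Delta)/\II(\Delta+L_i)$ is the fractional ideal of $L_i$ obtained by restricting the functions in $\II(\Delta)$. It is trivial away from the singular points of $\Gamma$. At a singular point of $\Gamma$ different from all the $P_p$, the form $\varphi$ is a unit, and $\II(\Delta)$ is generated by $\prod l_j^{\nu_j}$.

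Consider now $P_p\in L_i$, and dehomogenize the forms there. Set $m=m_p$ and $\nu=\sum_{j\in B_p}\nu_j$. The ideal $(l_j,\varphi)$ is the same for all $j\in B_p$. It defines the germ of a curve $C\subset\Sigma$ transversal to $E$, at whose generic point $\Sigma$ is regular. We have
$$(l_j,g')=(l_j,t\varphi),\qquad(\varphi,g')=(\varphi,l_i^m).$$
So on the germ of $\Sigma$ the function $l_j$ cuts $L_j+C$, the function $\varphi$ cuts $mC$, and $uC$ has ideal $(\varphi,l_i^u)$ for $1\leq u\leq m$. With $u=m\lfloor\nu/m\rfloor+m-\nu$ we obtain
$$\II(\Delta)_{P_p}=\Big(\prod_{j\in B_p}l_j^{\nu_j}\Big)\,\varphi^{-\lfloor\nu/m\rfloor-1}\,(\varphi,l_i^u).$$
The restriction to $L_i$ is generated by a function of order $\nu-\lfloor\nu/m\rfloor$ at $P_p$. Adding the local orders proves \eqref{degree}.

Fix $r<K$ and list $J(r)$ as $i_1\prec\dots\prec i_v$. For $1\leq\alpha\leq v+1$ set
$$\GG_\alpha=\II(D_r+L_{i_1}+\dots+L_{i_{\alpha-1}})/\II(D_{r+1}),\qquad\Gamma^\alpha=L_{i_\alpha}+\dots+L_{i_v}.$$
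Then $\GG_1=\NN_r$ and $\GG_{v+1}=0$. Since $D_r=r\Gamma-\sum(r-n_j)_+L_j$, formula \eqref{degree} says that $\GG_\alpha/\GG_{\alpha+1}$ is the line bundle of degree $w_{i_\alpha}(r)$ on $L_{i_\alpha}$. Write $c=c(r)$. Under the embedding of \ref{embed}, $\GG_\alpha$ consists of the sections of $\NN_r$ that vanish on the first $\alpha-1$ lines. So it is a subsheaf of the middle term of
\begin{equation}\label{plane}
0\to\OO_{\Gamma^{\alpha+1}}(c-\alpha)\to\OO_{\Gamma^\alpha}(c-\alpha+1)\to\OO_{L_{i_\alpha}}(c-\alpha+1)\to0,
\end{equation}
and it meets the left term in $\GG_{\alpha+1}$.

We show by descending induction that $\Sp\GG_\alpha=\{w_{i_\beta}(r):\beta\geq\alpha\}$. Suppose first that $\delta_{i_\beta}(r)=0$ for all $\beta>\alpha$. Then $\GG_{\alpha+1}$ is the whole left term of \eqref{plane}, because the Euler characteristics agree. Hence $\GG_\alpha$ is the full preimage of a subsheaf of the right term. Sections lift in every twist of \eqref{plane}, so (S3) applies. In the remaining case, \ref{numbers}(3) shows that $w_{i_\alpha}(r)<w_{i_\beta}(r)$ for all $\beta>\alpha$, and (S3) applies again.

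Thus $\Sp\NN_r=W(r)$. By \ref{numbers}(1) and (S3), the spectrum of $\OO_D$ is the union of the $W(r)$, and \ref{series} gives $h_A=h_\MM$.
\end{proof}

We turn to the converse.

\begin{proof}[Proof of Step 2]
Write $A=R/I$. The sum in the definition of $h_\MM$ starts in degree $a+b-N>b$. So in degrees at most $b$ the function $H_A$ is that of a graded complete intersection of degrees $a<b$. In particular $I$ has order $a$. An element $f\in I$ of order $a$ is a minimal generator, say $I=(f,g)$. As $g\notin(f)$, after subtracting a multiple of $f$ we may assume that the initial form of $g$ is not a multiple of that of $f$. The values of $H_A$ in degrees less than $b$ show that $g\in\mm^b$, and the value in degree $b$ shows that $g\notin\mm^{b+1}$. By \ref{series}, the spectrum of the base curve $D$ is the union of the $W(r)$.

Choose a projection $\pi:D\to\PP^1$, and let $\FF_r$ be the sum of the summands of $\pi_*\OO_D$ of degree at least $rM-N$. Then $\FF_0=\pi_*\OO_D$ and $\FF_K=0$. Since $M>NK+2N$, it follows from \ref{numbers}(1) that every map $\FF_r\otimes\FF_{r'}\to\FF_0/\FF_{r+r'}$ is zero. So
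$$\FF_r\FF_{r'}\subset\FF_{r+r'}.$$
In particular the $\FF_r$ are ideals of $\OO_D$. They define vertical curves, and $\Sp\FF_r/\FF_{r+1}=W(r)$.

Let $\Gamma=V(\FF_1)$. Its spectrum is $W(0)$, so $H^0(\OO_\Gamma(-1))=0$ and $t$ vanishes on $\Gamma$. Hence $\Gamma=V(t,\gamma)$ is a plane curve of degree $N$. It has the same support as $D$, because $\FF_1$ is nilpotent.

Let $\Lambda$ be an irreducible component of $\Gamma$, with its reduced structure, and let $\nn$ be the maximal ideal of the local ring of $X$ at its generic point. We claim that $f'$ and $g'$ are not both in $\nn^2$. The sheaf $\OO_X/\II_\Lambda^2$ is an extension of $\OO_\Lambda$ by $\OO_\Lambda(-\deg\Lambda)\oplus\OO_\Lambda(1)$, so it is vertical and its spectrum is bounded above by $1$. If the claim failed, it would be a quotient of $\OO_D$, and then of $\OO_\Gamma$ by (S1). This is impossible, since $t\notin\nn^2$.

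Consider the forms $u$ of degree $b-a$ such that $g'+uf'\in\nn^2$. If $f'\in\nn^2$ there are none, and otherwise any two of them agree on $\Lambda$. So they lie in a proper affine subspace. As $k$ is infinite, we can replace $g$ by some $g+uf$ and assume that $\Sigma=V(g')$ is regular at all the generic points of $\Gamma$. Neither $b$ nor $D$ changes.

At each generic point of $\Gamma$ one of $\theta,\varphi$ is now a unit. Hence \eqref{conormal} is injective, and its cokernel $\mathcal C$ has the Hilbert polynomial of $\OO_\Gamma(M)$. The sheaf $\FF_1/\FF_2$ is a quotient of $\mathcal C$, and by \ref{numbers}(1) it has the same Hilbert polynomial. So $\mathcal C=\FF_1/\FF_2$ has depth $1$ at every closed point. It also has finite projective dimension over $\OO_\Gamma$, so it is locally free by the Auslander-Buchsbaum formula. This means that $\theta,\varphi$ have no common zero on $\Gamma$. Thus $(g,\Gamma)$ is a good pair, and $D$ and the $V(\FF_r)$ are divisors.

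Let $1\leq r\leq K$. From $\FF_1^r\subset\FF_r$ we get $V(\FF_r)\leq D_r$. On the other hand \ref{embed}, (S2) and (S3) give
$$\max\Sp\OO_{D_r}\leq(r-1)M+NK<rM-N,$$
so $\FF_r$ maps to zero in $\OO_{D_r}$ by (S1). Therefore $V(\FF_r)=D_r$. We conclude that $\Sp\NN_r=W(r)$ and $\deg\Gamma_r=\#J(r)$ for every $r\geq0$.

Finally, let a component $\Lambda$ have coefficient $\mu$ in $\Gamma$ and $\nu$ in $D$. Its coefficient in $\Gamma_r$ is $\min(\mu,(\nu-r\mu)_+)$. This is a non-increasing function of $r$ that passes from $\mu$ to $0$ in at most two steps. So $\mu\deg\Lambda\leq\#J(r)-\#J(r+2)$ for some $r$. The $n_i$ differ from one another by at least $2$, whence $\mu=\deg\Lambda=1$. Thus $\Gamma$ is a sum of $N$ distinct lines. The equalities $\deg\Gamma_r=\#J(r)$ show that their coefficients in $D$ are $n_1,\dots,n_N$.
\end{proof}

For Step 3 we need two lemmas. In both, $(g,\Gamma)$ is a good pair, $\Gamma=L_1+\dots+L_N$ is a sum of distinct lines, and $d_i=d_{L_i}$. Let $l_i$ be an equation of $L_i$, and let $Z_i\subset L_i$ be the scheme defined by $\gamma\theta/l_i$ and $\varphi$. Then $\Sigma$ is regular at the points of $L_i\setminus Z_i$. Since $\theta$ does not vanish on $Z_i$, the length $z_i$ of $Z_i$ is at most $N-1$.

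The numbers $1-\varepsilon_{ij}$ below play the role of Mumford's intersection numbers on a normal surface \cite{Mu}. We construct them directly, because we need an error term that does not depend on the singularities of $\Sigma$.

\begin{lemma}\label{linear}
There are real numbers $\varepsilon_{ij}=\varepsilon_{ji}\in[0,1]$, for $i\neq j$, such that:
\begin{itemize}
\item[(1)] If $\Delta=\sum\nu_jL_j$ and $\nu_i=0$, then $0\leq\sum_{j\neq i}\nu_j(\varepsilon_{ij}-1)-d_i(\Delta)\leq N$.
\item[(2)] If $\varepsilon_{ij}>0$, then the point $L_i\cap L_j$ belongs to $Z_i$.
\item[(3)] $z_i\leq2\sum_{j\neq i}\varepsilon_{ij}$.
\end{itemize}
\end{lemma}

\begin{proof}
Multiplication of functions induces a non-zero map of line bundles on $L_i$, which gives
\begin{equation}\label{super}
d_i(\Delta)+d_i(\Delta')\leq d_i(\Delta+\Delta').
\end{equation}
The dualizing sheaf of $\Sigma$ is $\OO_\Sigma(b-2)$, so $\sExt^1_\Sigma(\OO_{L_i},\OO_\Sigma)=\OO_{L_i}(-b)$. Apply $\sHom(-,\OO_\Sigma)$ to the inclusion of maximal Cohen-Macaulay sheaves $\II(\Delta+L_i)\subset\II(\Delta)$. We obtain
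\begin{equation}\label{dual}
d_i(\Delta)+d_i(-\Delta-L_i)=-b.
\end{equation}
The sheaf $\II(L_i)/\II(2L_i)$ is the cokernel, modulo torsion, of the map $\OO_{L_i}(-b)\to\OO_{L_i}(-1)\oplus\OO_{L_i}(1)$ given by $\gamma\theta/l_i$ and $\varphi$. Hence $d_i(L_i)=b-z_i$. Together with \eqref{super} and \eqref{dual}, this gives $d_i(\Delta')+d_i(-\Delta')\geq-z_i$, and therefore
$$d_i(\Delta+\Delta')\leq d_i(\Delta)-d_i(-\Delta')\leq d_i(\Delta)+d_i(\Delta')+z_i.$$
It follows that the limit $\lambda_i(\Delta)=\lim_{n\to\infty}d_i(n\Delta)/n$ exists, is additive in $\Delta$, and satisfies
\begin{equation}\label{error}
d_i(\Delta)\leq\lambda_i(\Delta)\leq d_i(\Delta)+z_i.
\end{equation}

Define $\varepsilon_{ij}=1+\lambda_i(L_j)$. Then (1) follows from \eqref{error}. The lines $L_i$ and $L_j$ meet in a reduced point, so $d_i(L_j)=-1$. Also $d_i(-L_j)\geq0$, since $\OO_\Sigma\subset\II(-L_j)$. Hence $0\leq\varepsilon_{ij}\leq1$. Filter the structure sheaf of $nL_i+nL_j$ by adding first the copies of $L_i$ and then those of $L_j$. By \eqref{error}, its Euler characteristic is
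$$n^2\Big(\frac{\lambda_i(L_i)}2+\lambda_j(L_i)+\frac{\lambda_j(L_j)}2\Big)+O(n).$$
Exchanging $i$ and $j$ shows that $\varepsilon_{ij}=\varepsilon_{ji}$.

If $L_i\cap L_j$ is not in $Z_i$, then $L_j$ is Cartier at every point of $L_i$. So $d_i(nL_j)=-n$ and $\varepsilon_{ij}=0$, which proves (2). For (3), the equality $\lambda_i(\Gamma)=M$ gives $\sum_{j\neq i}\varepsilon_{ij}=b-\lambda_i(L_i)$, while \eqref{error} and \eqref{dual} give
$$2\lambda_i(L_i)=-\lambda_i(-2L_i)\leq-d_i(-2L_i)=b+d_i(L_i)=2b-z_i.$$
\end{proof}

\begin{lemma}\label{third}
Let $L_i,L_j,L_{j'}$ be distinct lines of $\Gamma$ through a point $P$. Assume that the plane curve $\varphi=0$ passes through $P$, and that it is smooth there and not tangent to $L_j$. Then $\varepsilon_{ij'}\geq\varepsilon_{ij}$.
\end{lemma}

\begin{proof}
Near $P$ write $g'=l_j\sigma+t\tilde\varphi$, with $\sigma=\gamma\theta/l_j$ and $\tilde\varphi\equiv\varphi$ modulo $t$. Since $\theta(P)\neq0$, the function $t$ is a local equation of $\Gamma$ on $\Sigma$. The rational function $u=-\sigma/t$ equals $\tilde\varphi/l_j$ at the generic points of the lines other than $L_j$. So $u\in\II(-L_j)_P$.

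The restrictions of $u$ to $L_i$ and to $L_{j'}$ are those of $\varphi/l_j$. They are regular at $P$. Their values at $P$ are different, because the linear parts of $\varphi$ and $l_j$ are independent. Choose $v\in\OO_{\Sigma,P}$ with the same restriction to $L_{j'}$ as $u$. Then $u-v\in\II(L_{j'}-L_j)_P$, and its restriction to $L_i$ is a unit at $P$. At the other points of $L_i$ the sheaf $\II(L_{j'}-L_j)$ coincides with $\OO_\Sigma$. Hence $d_i(L_{j'}-L_j)\geq0$, and \ref{linear}(1) gives the assertion.
\end{proof}

\begin{proof}[Proof of Step 3]
Put $\rho_i(r)=\sum_{j\neq i}\varepsilon_{ij}(r-n_j)_+$. We first compare these functions with the $\rho^0_i$. For $i\in J(r)$, Lemma \ref{linear}(1) applied to $-\Delta_r$ gives
$$c(r)-\rho_i(r)-N\leq d_i(D_r)\leq c(r)-\rho_i(r).$$
There are inclusions of vertical sheaves of the same degree
$$\bigoplus_{i\in J(r)}\OO_{L_i}(d_i(D_{r+1}-L_i))\ \subset\ \NN_r\ \subset\bigoplus_{i\in J(r)}\OO_{L_i}(d_i(D_r)).$$
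By \eqref{super} and the equalities $d_i(L_j)=-1$, we have $d_i(D_{r+1}-L_i)\geq d_i(D_r)-N$. So by (S2) the entries $w$ of $W(r)=\Sp\NN_r$ can be matched with the indices $i\in J(r)$ in such a way that $\rho_i(r)\leq c(r)-w\leq\rho_i(r)+2N$. By \ref{numbers}(2) we also have $\rho^0_i(r)-N\leq c(r)-w_i(r)\leq\rho^0_i(r)+2N$. Hence there is a permutation $\kappa_r$ of $J(r)$ such that
\begin{equation}\label{match}
|\rho_i(r)-\rho^0_{\kappa_r(i)}(r)|\leq3N\quad\mbox{for every }i\in J(r).
\end{equation}

We now remove the permutation for $r\geq r_0$. We have $J(r_0)=\{s+1,\dots,N\}$ and $\rho_i^0(r_0)=\tau^0_iG/2$, where $\tau_i^0=0$ for $s<i\leq q$ and $\tau^0_{q+p}=s+1-p$ for $1\leq p\leq s$. Set $\tau_i=\tau^0_{\kappa_{r_0}(i)}$. The slopes of $\rho_i$ and $\rho_i^0$ lie between $0$ and $N$, so these functions vary by at most $G/10$ on the interval $[r_0,K]$. For $r\geq r_0$ and $i\in J(r)$, the inequalities \eqref{match} at $r_0$ and at $r$ give
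$$|\tau_i-\tau^0_{\kappa_r(i)}|\,G/2\leq6N+G/5<G/2,$$
that is, $\tau_i=\tau^0_{\kappa_r(i)}$. So $\tau$ and $\tau^0$ take the same multiset of values on each $J(r)$ with $r\geq r_0$. These sets lose one element at a time, and therefore $\tau=\tau^0$. It follows that $\kappa_r$ fixes the indices greater than $q$. For the other indices $i\in J(r)$ we have $\rho^0_i(r)=0$. Thus
\begin{equation}\label{close}
|\rho_i(r)-\rho_i^0(r)|\leq3N\quad\mbox{whenever }r_0\leq r<n_i.
\end{equation}

Fix $p$ with $s<p\leq q$. If $j>p$, then
$$Q\varepsilon_{pj}=\rho_j(n_p+Q)-2\rho_j(n_p)+\rho_j(n_p-Q),$$
and the same identity holds for $\varepsilon^0$ and $\rho^0$. If $j<p$, then $\varepsilon^0_{pj}=0$, and \eqref{close} gives $Q\varepsilon_{pj}\leq\rho_p(n_p-Q)\leq3N$. In either case we obtain
\begin{equation}\label{eps}
|\varepsilon_{pj}-\varepsilon^0_{pj}|\leq12N/Q=1/N^2.
\end{equation}
As $m_p\leq N$, this implies
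$$\sum_{j\neq p}\varepsilon_{pj}\leq\frac{m_p-1}{m_p}+\frac{N-1}{N^2}<1,\qquad\varepsilon_{pj}>\frac1{N^2}\ \mbox{ for }j\in F_p.$$
By \ref{linear}(3) we have $z_p\leq1$. By \ref{linear}(2), the scheme $Z_p$ is then a reduced point $P_p$, and all the lines $L_j$ with $j\in F_p$ pass through it.

We claim that no line $L_{j'}$ with $j'\notin B_p$ contains $P_p$. Since $\#F_p\geq2$, the form $\gamma/l_p$ has a multiple zero at $P_p$ on $L_p$. As $z_p=1$, the form $\varphi$ must have a simple zero there. So the curve $\varphi=0$ is smooth at $P_p$, and there is $j\in F_p$ such that $L_j$ is not its tangent. If $P_p\in L_{j'}$, Lemma \ref{third} gives $\varepsilon_{pj'}\geq\varepsilon_{pj}>1/N^2$. This contradicts \eqref{eps}, and the claim is proved.

Any two elements $i,j$ of $\MM$ lie in a unique flat $F_p$ of rank $2$. We have shown that $L_i\cap L_j=P_p$, and that a third line among $L_{q+1},\dots,L_N$ contains this point if and only if its index is in $F_p$. So these lines represent $\MM$.
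\end{proof}

\begin{remark}
The ring defined by \eqref{model} is not reduced, but Theorem \ref{main} remains true if only reduced rings are allowed. Add to $f$ and $g$ general linear combinations of the monomials of degrees $n$ and $n+1$, with $n$ large. The initial forms do not change. By Nakayama's lemma, neither does the ideal $(f',g')$ at the generic points of $D$. So $h_A$ is preserved by \ref{series}. These monomials generate the $1$-jets at every point of affine space other than the origin, so the new curve is smooth away from the origin by Bertini's theorem.
\end{remark}

\section{Membership in $\HH(k)$}\label{field}

We use the universality theorem of Mn\"ev and Sturmfels in the form given by Lafforgue \cite[Th\'eor\`eme I.14]{La}. For every affine scheme $S$ of finite type over $\ZZ$ there are an integer $n$, an open subscheme $U\subset S\times\mathbf A^n$ mapping onto $S$, and a matroid of rank $3$ whose realization space in $\PP^2$, modulo the free action of $\mathrm{PGL}_3$, is isomorphic to $U$. Over an infinite field, $U$ has a rational point if and only if $S$ has one. Passing to the associated simple matroid does not affect representability. So \ref{main} gives:

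\begin{corollary}\label{universal}
For every finite system of polynomial equations with integer coefficients there is a polynomial $h\in\ZZ[T]$ such that, for every infinite field $k$, one has $h\in\HH(k)$ if and only if the system has a solution in $k$.
\end{corollary}

There is also a reduction in the opposite direction.

\begin{lemma}\label{truncate}
Let $h\in\ZZ[T]$ and let $n\geq\max(1,h(1),\deg h)$. Then $h\in\HH(k)$ if and only if there are polynomials $f,g\in\mm$ of degree at most $n$ such that the Hilbert series of $R/(f,g)$ agrees with $h/(1-T)$ in degrees at most $n$.
\end{lemma}

\begin{proof}
The condition is necessary, since the values $H_A(0),\dots,H_A(n)$ depend only on $f$ and $g$ modulo $\mm^{n+1}$. Conversely, let $A=R/(f,g)$ be as in the statement. Then $H_A(n)=h(1)\leq n$, so by Macaulay's growth bound $H_A$ is non-increasing from degree $n$ on. Hence $\dim A\leq1$ and $f,g$ is a regular sequence. By \ref{series} the function $H_A$ is also non-decreasing. So it is constant from degree $n$ on, and $h_A=h$.
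\end{proof}

The condition in \ref{truncate} prescribes the ranks of the maps $(f,g):(R/\mm^i)^2\to R/\mm^i$ for $i\leq n+1$. A matrix has a prescribed rank when invertible matrices bring it to the corresponding normal form. So membership in $\HH(k)$ amounts to the solvability in $k$ of a system of equations over $\ZZ$ whose size is polynomial in $n$.

All the integers in \ref{defi} are bounded by a polynomial in $s$, and $h_\MM$ can be written down in polynomial time. Kim, de Mesmay and Miltzow \cite{KMM} proved that deciding whether a matroid of rank $3$ is representable over $\mathbf R$ is complete for the existential theory of the reals. We obtain:

\begin{corollary}
Deciding whether a polynomial belongs to $\HH(\mathbf R)$, when the list of its coefficients is given in unary, is complete for the existential theory of the reals. In particular it is NP-hard.
\end{corollary}

Our last example shows that the sets $\HH(k)$ need not be nested, and that they already differ among fields of characteristic $0$.

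\begin{example}
The non-Fano matroid is representable exactly in characteristic different from $2$, and the Fano plane exactly in characteristic $2$. So neither of $\HH(\mathbf C)$ and $\HH(\overline{\mathbf F}_2)$ contains the other. The affine plane of order $3$ is representable over $k$ if and only if $k$ contains a root of $T^2-T+1$. Its polynomial therefore lies in $\HH(\mathbf C)$ but not in $\HH(\mathbf R)$.
\end{example}

\begin{thebibliography}{KMM}

\bibitem[Be]{Be} V. Bertella, \emph{Hilbert function of local Artinian level rings in codimension two}, J. Algebra 321 (2009), 1429--1442.

\bibitem[El]{El} J. Elias, \emph{The conjecture of Sally on the Hilbert function for curve singularities}, J. Algebra 160 (1993), 42--49.

\bibitem[ERV]{ERV} J. Elias, M. E. Rossi, G. Valla, \emph{On the Hilbert function of one-dimensional local complete intersections}, arXiv:1205.5357.

\bibitem[GHK]{GHK} S. Goto, W. Heinzer, M.-K. Kim, \emph{The leading ideal of a complete intersection of height two}, J. Algebra 298 (2006), 238--247; Part II, J. Algebra 312 (2007), 709--732.

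\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem[JMR]{JMR} J. Jelisiejew, S. K. Masuti, M. E. Rossi, \emph{On the Hilbert function of Artinian local complete intersections of codimension three}, arXiv:2202.04021.

\bibitem[KMM]{KMM} E. J. Kim, A. de Mesmay, T. Miltzow, \emph{Representing matroids over the reals is $\exists\mathbb R$-complete}, arXiv:2301.03221.

\bibitem[La]{La} L. Lafforgue, \emph{Chirurgie des grassmanniennes}, CRM Monograph Series 19, Amer. Math. Soc., 2003.

\bibitem[Ma]{Ma} F. S. Macaulay, \emph{On a method of dealing with the intersections of plane curves}, Trans. Amer. Math. Soc. 5 (1904), 385--410.

\bibitem[Mu]{Mu} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961), 5--22.

\bibitem[Ox]{Ox} J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

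\bibitem[PS]{PS} C. Peskine, L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques. I}, Invent. Math. 26 (1974), 271--302.

\bibitem[Pu]{Pu} T. J. Puthenpurakal, \emph{The Hilbert function of a maximal Cohen-Macaulay module}, Math. Z. 251 (2005), 551--573.

\bibitem[Sc]{Sc} E. Schlesinger, \emph{On the spectrum of certain subschemes of $\PP^N$}, J. Pure Appl. Algebra 136 (1999), 267--283.

\bibitem[Va]{Va} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.

\end{thebibliography}

\end{document}
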